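\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{\bf Exact Controllability of Linear Stochastic Differential Equations with Integrable Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
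We determine which systems $dx=(Ax+Bu)dt+(Cx+Du)dw$ can be steered to every random target in $L^p$, $p>1$, by controls that are only integrable in time. For the formulation proposed by L\"u, Yong and Zhang, the necessary and sufficient condition is $\im D+B\ker D=\R^n$. If the supremum of the state must have a moment of order $q\le p$, as in the formulation of Wang, Yang, Yong and Yu, there are three different rank conditions, for $q<1$, $q=1$ and $q>1$. The condition for $q=1$ involves the imaginary eigenvalues and Jordan blocks of the matrix that couples the diffusion to the drift. Nothing is assumed about the ranks of $B$ and $D$.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.} Primary 93B05; Secondary 93E03, 60H10.

\medskip
\noindent{\bf Key Words.} Exact controllability, rank condition, integrable controls, backward stochastic differential equations, strict local martingales.

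\section{Introduction}

Fix $T>0$ and $p\in(1,\infty)$. Let $w$ be a real Brownian motion on a complete probability space $(\Omega,\cF,\PP)$, and let $\FF=\{\cF_t\}_{t\in[0,T]}$ be its augmented natural filtration. We write $\|X\|_q=(\E|X|^q)^{1/q}$, and $q'$ for the conjugate exponent of $q>1$. Matrices carry the operator norm. The space of $\cF_t$-measurable random vectors with $\|X\|_q<\infty$ is $L^q_{\cF_t}$. For a process $h$ on an interval $J$, put
\[
h^*_J=\sup_{t\in J}|h(t)|,\qquad [h]_J=\Big(\int_J|h(t)|^2dt\Big)^{1/2},
\]
and omit $J$ when it is the whole interval of definition. The Banach spaces $L^1_\FF(J;L^p(\Omega))$ and $L^p_\FF(\Omega;L^2(J))$ consist of the progressively measurable processes for which, respectively, $\int_J\|h(t)\|_pdt$ and $\|[h]_J\|_p$ are finite.

Our subject is the control system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&dx=(Ax+Bu)dt+(Cx+Du)dw\quad\text{in }[0,T],\\
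&x(0)=x_0\in\R^n,
\end{aligned}\right.
\end{equation}
where $A,C\in\R^{n\times n}$ and $B,D\in\R^{n\times m}$. A \emph{control} is a progressively measurable $\R^m$-valued process $u$ with $\int_0^T(|Bu|+|Du|^2)dt<\infty$ a.s. Each control gives a unique continuous solution $x$.

\begin{definition}
System \eqref{sys} is exactly controllable by a set $\cU$ of controls if, for all $x_0\in\R^n$ and $\xi\in L^p_{\cF_T}$, some $u\in\cU$ yields $x(T)=\xi$ a.s.
\end{definition}

For ordinary differential equations, Kalman's rank condition decides controllability whatever integrability is asked of the controls. For \eqref{sys} the choice of $\cU$ matters, and we recall three choices.

Peng \cite{P} took square integrable controls and targets. He showed that $D$ must then be onto. Taking a right inverse $R$ of $D$ and setting
\begin{equation}\label{FG}
\Theta=BR,\qquad F=A-\Theta C,\qquad G=B-\Theta D,
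\end{equation}
one rewrites \eqref{sys} as
\begin{equation}\label{back}
dx=(Fx+\Theta z+Gu)dt+z\,dw,\qquad z=Cx+Du.
\end{equation}
Since $z$ is arbitrary, this can be solved as a backward equation. Exact controllability turns out to be equivalent to
\begin{equation}\label{kal}
\rank\,[G,\ FG,\ \Theta G,\ F^2G,\ F\Theta G,\ \Theta FG,\ \Theta^2G,\ \dots]=n.
\end{equation}
See \cite{BSX,S} for the reachable targets and a Hautus test in this setting, \cite{BQT,G} for approximate controllability, and \cite{LW} for a recent Kalman-type classification that includes null controllability.

L\"u, Yong and Zhang \cite{LYZ} proved that every $\xi\in L^p_{\cF_T}$ equals $\int_0^Tu\,dt$ for some $u\in L^1_\FF(0,T;L^p(\Omega))$, and that the time exponent $1$ cannot be raised. Thus $dx=u\,dt$ becomes exactly controllable, although $D=0$. They proposed in \cite[Section 5.1]{LYZ} to define exact controllability by the class
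\[
\cB^p=\Big\{\text{controls }u:\ \int_0^T\|u(t)\|_pdt<\infty\Big\}.
\]
The question of which systems have this property was left open; see also the lecture notes \cite{LZ}. Here $Du$ is only pathwise square integrable, so the It\^o integral in \eqref{sys} may be a strict local martingale. The usual duality identity can then fail.

Wang, Yang, Yong and Yu \cite{WYYY} imposed moment conditions instead. For $q>0$, put
\[
\cU^q=\Big\{\text{controls }u:\ \E\Big(\int_0^T|Bu|dt+[Du]\Big)^q<\infty\Big\},\qquad
\cX^q=\{\text{controls }u:\ \E(x^*)^q<\infty\}.
\]
By Lemma \ref{apriori} below, $\cX^q$ does not depend on $x_0$ and contains $\cU^q$. The controls called feasible in \cite{WYYY} are those of $\cX^1$, and $\cU^q$, $q\ge1$, are their main subclasses. That paper allows random coefficients and several Brownian motions, and it relates controllability to an observability inequality. Its explicit conditions concern the two extreme cases in which $D=0$ or $D$ is onto. To our knowledge, no algebraic criterion is available for intermediate ranks of $D$, nor for $q=1$ even when $D$ is invertible.

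We give necessary and sufficient conditions for all of these classes. The basic one is
\begin{equation}\label{R}
\im D+B\ker D=\R^n,\qquad\text{that is,}\qquad
\rank\begin{pmatrix}D&B\\0&D\end{pmatrix}=n+\rank D.
\end{equation}
It holds exactly when there are $R,R_0\in\R^{m\times n}$ with
\begin{equation}\label{RR}
DR+BR_0=I,\qquad DR_0=0.
\end{equation}
Whenever it holds, we fix such a pair and define $\Theta,F,G$ by \eqref{FG}. Identity \eqref{back} remains true, although $z$ is no longer arbitrary. Let $\pi$ be the monic real polynomial whose roots are simple and are the purely imaginary eigenvalues of $\Theta$. Here $0$ counts as purely imaginary, and $\pi=1$ if there are no such eigenvalues. The criteria are the following.

\begin{center}
\begin{tabular}{ll}
\hline
Class of controls & Necessary and sufficient condition\\
\hline
$\cB^p$; or $\cU^q$, $\cX^q$ with $0<q<1$ & \eqref{R}\\
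$\cU^1$, $\cX^1$ & \eqref{R}, and \eqref{kal} with $[G,\pi(\Theta)]$ in place of $G$\\
$\cU^q$, $\cX^q$ with $1<q\le p$ & \eqref{R} and \eqref{kal}\\
\hline
\end{tabular}
\end{center}

The first line answers the question from \cite{LYZ}. Its proof combines the representation found there with Dudley's doubling construction \cite{D}. The third line follows from a closed range argument and duality. The second is the most delicate. A first moment bound excludes the usual doubling strategies. However, the state becomes a local martingale only after multiplication by the adjoint flow. If this flow is unbounded, the product can be a strict local martingale while the state has an integrable supremum. We construct such states from quantitative bounds on the high moments of the flow.

Section 2 contains auxiliary lemmas. Sections 3, 4 and 5 treat $\cB^p$, the range $q>1$, and the endpoint $q=1$, in this order. Section 6 extends the criterion for $\cU^q$, $q>1$, to several Brownian motions. The other results are proved for one Brownian motion, which is the setting of the question in \cite{LYZ}.

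\section{Preliminaries}

Below, $M$ and $c$ are positive constants that may change from line to line.

For integers $k\ge1$, let $\|\cdot\|_{(k)}$ be the Luxemburg norm associated with the convex function $\Psi_k(s)=s\log^k(e+s)$. Let $\cL$ be the vector space of random variables for which all these norms are finite.

\begin{lemma}\label{orl}
i) If $1<\rho\le2$, then $\|X\|_{(k)}\le4(k\rho')^k\|X\|_\rho$.

ii) If $X\in\cL$, then $\sup_t\E(|X|\mid\cF_t)\in\cL$.

iii) If $X,Y\in\cL$ are independent, then $|X||Y|\in\cL$.
\end{lemma}

\begin{proof}
From $\log(e+s)\le k\rho'(e+s)^{(\rho-1)/k}$ we get $\Psi_k(s)\le(k\rho')^k(es+s^\rho)$. Together with convexity, this gives i). The supremum $Z$ in ii) satisfies Doob's bound $\PP(Z>2s)\le s^{-1}\E(|X|;|X|>s)$. Multiplying by $\Psi_k'(2s)$ and integrating over $s\ge1$, we find $\E\Psi_k(Z)\le M(1+\E\Psi_{k+1}(|X|))$. Finally, iii) follows from $\Psi_k(st)\le2^k\Psi_k(s)\Psi_k(t)$.
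\end{proof}

\begin{lemma}\label{apriori}
Let $\|\cdot\|$ be $\|\cdot\|_q$ with $q>0$, or $\|\cdot\|_{(k)}$. Let $A_1,A_2$ be square matrices. The following bounds hold with $M$ independent of $[a,b]\subset[0,T]$.

i) If $dx=(A_1x+f)dt+(A_2x+g)dw$ on $[a,b]$, then
\[
\|x^*\|\le M\Big(\|x(a)\|+\Big\|\int_a^b|f|dt\Big\|+\|[g]\|\Big).
\]

ii) If $dx=(A_1x+A_2z)dt+z\,dw$ on every compact subinterval of $[a,b)$, then $\|[z]\|\le M\|x^*\|$.
\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy inequalities for moderate functions \cite[Chapter IV, \S4]{RY} say that $\|(\int h\,dw)^*\|$ and $\|[h]\|$ are comparable. By stopping, we may assume that the left-hand sides are finite. On an interval of length $\delta$, these inequalities give each claimed bound with an extra term, equal to $M\sqrt\delta$ times its left-hand side. For small $\delta$ this term is absorbed. A bounded number of such intervals covers $[a,b]$.
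\end{proof}

The next lemma provides two ways of producing a displacement in a short time. Part i) is a form of \cite[Theorem 3.1]{LYZ}, and part ii) is the device of \cite{D}. We include the proofs because we need bounds independent of the interval.

\begin{lemma}\label{rep}
Let $0\le a<b\le T$.

i) Each $\xi\in L^p_{\cF_b}$ equals $\int_a^bv\,dt$ for a progressively measurable $v$ with $\int_a^b\|v\|_pdt\le2\|\xi\|_p$.

ii) There is a progressively measurable process $\kappa$ on $[a,b)$, independent of $\cF_a$, such that
\[
0\le\kappa(t)\le(b-t)^{-1/2},\qquad\int_a^b\kappa\,dw=1,\qquad\E[\kappa]^q=c_q<\infty\quad(0<q<1),
\]
where $c_q$ depends only on $q$.
\end{lemma}

\begin{proof}
i) Choose $a<s_0<s_1<\cdots\uparrow b$ so that $\xi_j=\E(\xi\mid\cF_{s_j})$ satisfy $\sum_{j\ge1}\|\xi_j-\xi_{j-1}\|_p\le\|\xi\|_p$. With $\xi_{-1}=0$, take $v=(\xi_j-\xi_{j-1})/(s_{j+1}-s_j)$ on $[s_j,s_{j+1})$, and $v=0$ before $s_0$.

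ii) The process $\int_a^t(b-s)^{-1/2}dw(s)$ is a Brownian motion run with the clock $\log\frac{b-a}{b-t}$. It first reaches $1$ at a time $\sigma<b$ a.s. Take $\kappa(t)=(b-t)^{-1/2}1_{t\le\sigma}$. Then $[\kappa]^2$ has the law of the Brownian passage time to level $1$, whose moments of order less than $1/2$ are finite.
\end{proof}

Now let $F,\Theta$ be any two operators on a Euclidean space $V$. A subspace is called \emph{invariant} if both operators preserve it. We call $\Theta$ \emph{neutral} if it is diagonalizable over $\mathbb C$ with purely imaginary eigenvalues. Equivalently, it is skew-adjoint for some inner product. If $\Theta$ is not neutral, its Jordan form shows that
\begin{equation}\label{grow}
\max\{|e^{s\Theta}|,|e^{-s\Theta}|\}\ge cs,\qquad s\ge0.
\end{equation}
Define $\Phi$ by
\begin{equation}\label{Phi}
d\Phi=-\Phi F\,dt-\Phi\Theta\,dw,\qquad\Phi(0)=I.
\end{equation}
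Recall that $\Phi(t)$ is invertible, and that the suprema of $|\Phi|$ and $|\Phi^{-1}|$ have moments of all orders. Also, $\Phi(t)^{-1}\Phi(t+s)$ is independent of $\cF_t$ and has the law of $\Phi(s)$.

\begin{lemma}\label{flow}
Let $0<\tau\le T$.

i) An It\^o process $x$ with diffusion coefficient $z$ satisfies $dx=(Fx+\Theta z+f)dt+z\,dw$ if and only if $\Phi x-\int_0^\cdot\Phi f\,dt$ is a local martingale. If $\xi$ is $\cF_\tau$-measurable and $|\Phi(\tau)\xi|+\int_0^\tau|\Phi f|dt$ is integrable, then
\begin{equation}\label{formula}
x(t)=\Phi(t)^{-1}\E\Big(\Phi(\tau)\xi-\int_t^\tau\Phi f\,ds\ \Big|\ \cF_t\Big)
\end{equation}
is such a process on $[0,\tau]$, and $x(\tau)=\xi$.

ii) For $\eta\in V$, the vectors $v$ such that $\langle\eta,\Phi(\cdot)v\rangle$ vanishes a.s.\ on $[0,\tau]$ form an invariant subspace orthogonal to $\eta$.

iii) If $\Theta$ is neutral, then $\Phi$ and $\Phi^{-1}$ are essentially bounded on $[0,T]\times\Omega$.
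\end{lemma}

\begin{proof}
If $x$ has drift $\alpha$, then $\Phi x$ has drift $\Phi(\alpha-Fx-\Theta z)$. By martingale representation, \eqref{formula} is an It\^o process. This proves i).

If $\langle\eta,\Phi v\rangle$ vanishes, so do its continuous coefficients $-\langle\eta,\Phi Fv\rangle$ and $-\langle\eta,\Phi\Theta v\rangle$. Its value at $0$ is $\langle\eta,v\rangle$. This proves ii).

For iii), put $y=\Phi^\top\eta$ and use an inner product for which $\Theta^\top$ is skew-adjoint. In that inner product,
$d|y|^2=(|\Theta^\top y|^2-2\langle F^\top y,y\rangle)dt$. Hence $c|\eta|\le|y(t)|\le M|\eta|$.
\end{proof}

An adapted process on $[0,\tau]$ is a nonanticipative functional of $w$. Its \emph{shift to $[s,s+\tau]$} is the same functional of $w(s+\cdot)-w(s)$, and is independent of $\cF_s$. Shifts of solutions of our linear equations are solutions, and so are their linear combinations with $\cF_s$-measurable coefficients.

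\section{Exact controllability with Bochner integrable controls}

We begin with the formulation of \cite{LYZ}. Its criterion does not involve $A$ or $C$.

\begin{theorem}\label{th1}
The following statements are equivalent.

i) Condition \eqref{R} holds.

ii) System \eqref{sys} is exactly controllable by $\cB^p\cap\bigcap_{0<q<1}\cU^q$.

iii) Every bounded $\cF_T$-measurable $\xi$ equals $x(T)$ for some initial state and some control.

In particular, \eqref{R} characterizes exact controllability by $\cB^p$, and by $\cU^q$ or $\cX^q$ for $0<q<1$.
\end{theorem}

\begin{proof}
Clearly ii) implies iii). Step 1 derives i) from iii), and Steps 2 and 3 derive ii) from i).

\step1 Suppose that a unit vector $\eta$ is orthogonal to $\im D+B\ker D$. Then $\eta^\top D=0$. Moreover $\eta^\top B$ vanishes on $\ker D$, so $\eta^\top B=\theta^\top D$ for some $\theta$. For any control, $X=\eta^\top x$ satisfies
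\[
dX=(\eta^\top Ax+\theta^\top Du)dt+\eta^\top Cx\,dw.
\]
Almost surely the drift belongs to $L^2(0,T)$. The stochastic integral is a Brownian motion run with a Lipschitz clock. Thus the paths of $X$ are H\"older continuous of order $1/3$. With $t_j=T(1-2^{-j})$, it follows that
\begin{equation}\label{rate}
j^2|X(T)-X(t_j)|\to0\quad\text{a.s.}
\end{equation}
Let $\varepsilon_j$ be the sign of $w(t_{j+1})-w(t_j)$, and let $\gamma=\sum_{j\ge1}j^{-2}\varepsilon_j$. Since $\varepsilon_j$ is independent of $\gamma-j^{-2}\varepsilon_j-X(t_j)$, we have
\[
\PP\big(|\gamma-X(t_j)|\ge j^{-2}\big)\ge\tfrac12\qquad\text{for all }j.
\]
By \eqref{rate}, the bounded target $\gamma\eta$ cannot be reached.

\step2 Assume \eqref{RR}. Let $[a,b]\subset[0,T]$, $\delta=b-a$, and $x(a),h\in L^p_{\cF_a}$. With $\kappa$ from Lemma \ref{rep}, apply on $[a,b)$ the control
\begin{equation}\label{move}
u=\delta^{-1}R_0h+\kappa Rh.
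\end{equation}
It satisfies
\begin{equation}\label{cost}
\int_a^b\|u\|_pdt\le M\|h\|_p,\qquad\E[Du]_{[a,b]}^q\le Mc_q\|h\|_p^q\quad(0<q<1).
\end{equation}
By \eqref{RR} and $\int_a^b\kappa\,dw=1$,
\begin{equation}\label{err}
x(b)-x(a)-h=\int_a^bAx\,dt+\int_a^bCx\,dw+\Theta h\int_a^b\kappa\,dt.
\end{equation}
Put $b_k=b-2^{-k}\delta$. Since $\int_a^{b_k}\kappa^2dt\le k$, Lemma \ref{apriori} gives
\[
\|x^*_{[a,b_k]}\|_p\le M\sqrt k\,(\|x(a)\|_p+\|h\|_p),\qquad k\ge1.
\]
Summing over the intervals $[b_{k-1},b_k]$, we obtain
\[
\|[x]_{[a,b]}\|_p\le\sum_{k\ge1}(2^{-k}\delta)^{1/2}\|x^*_{[a,b_k]}\|_p\le M\sqrt\delta\,(\|x(a)\|_p+\|h\|_p).
\]
Also $\int_a^b\kappa\,dt\le2\sqrt\delta$. Hence \eqref{err} yields a constant $M_0$, independent of $[a,b]$, such that
\begin{equation}\label{err2}
\|x(b)-x(a)-h\|_p\le M_0\sqrt\delta\,(\|x(a)\|_p+\|h\|_p).
\end{equation}

\step3 Let $x_0$ and $\xi\in L^p_{\cF_T}$ be given. Choose $0<s_0<s_1<\cdots\uparrow T$ so that
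\[
M_0\sqrt{T-s_j}\le2^{-j-3},\qquad\|\xi-\xi_j\|_p\le2^{-j},\qquad\text{where }\xi_j=\E(\xi\mid\cF_{s_j}).
\]
Take $u=0$ before $s_0$. On $[s_j,s_{j+1})$ use \eqref{move} with $h=h_j:=\xi_j-x(s_j)$. Since $\|x(s_j)\|_p\le\|\xi\|_p+\|h_j\|_p$, estimate \eqref{err2} gives
\[
\|h_{j+1}\|_p\le\|\xi_{j+1}-\xi_j\|_p+2^{-j-3}(\|\xi\|_p+2\|h_j\|_p)\le(2+\|\xi\|_p)2^{-j}+\tfrac14\|h_j\|_p.
\]
Therefore $\|h_j\|_p=O(2^{-j})$. Summing \eqref{cost}, we see that $\int_0^T\|u\|_pdt<\infty$ and $\E[Du]^q<\infty$ for all $q\in(0,1)$. So $u$ is a control of the required class, and $x$ is continuous on $[0,T]$. Finally $x(s_j)=\xi_j-h_j\to\xi$ in $L^p$, whence $x(T)=\xi$.
\end{proof}

\begin{remark}
This proof uses no martingale representation. It is valid for every filtration that satisfies the usual conditions, makes $w$ a Brownian motion, and has $\cF_{T-}=\cF_T$. The last requirement is necessary, because $x$ is continuous.
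\end{remark}

\section{Exact controllability with moments of order $q>1$}

Under \eqref{R}, let $K$ be the smallest invariant subspace of $\R^n$ that contains $\im G$. Thus \eqref{kal} means $K=\R^n$. As usual, words of length at most $n-1$ in $F$ and $\Theta$ suffice to compute $K$.

\begin{theorem}\label{th2}
Let $1<q\le p$. Exact controllability of \eqref{sys} by $\cU^q$, and likewise by $\cX^q$, holds if and only if \eqref{R} holds and $K=\R^n$. Moreover, under \eqref{R} alone, a control in $\cU^p$ steers $x_0$ to $\xi\in L^p_{\cF_T}$ whenever
\begin{equation}\label{pair}
x_0-\E\big(\Phi(T)\xi\big)\in K.
\end{equation}
\end{theorem}

\begin{proof}
Step 1 proves necessity. Steps 2 and 3 prove the last assertion, which contains sufficiency.

\step1 Suppose that \eqref{sys} is exactly controllable by $\cX^q$. Theorem \ref{th1} gives \eqref{R}. Denote by $\bar x$ the class of $x$ in $\R^n/K$, and by $\bar\Phi$ the solution of \eqref{Phi} on this quotient. By \eqref{back} and Lemma \ref{flow} i), $\bar\Phi\bar x$ is a local martingale. For $u\in\cX^q$ its supremum is integrable by H\"older's inequality, so it is a martingale. Hence $x(T)=0$ forces $x_0\in K$, and $K=\R^n$.

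\step2 Assume \eqref{RR}. For $J=[a,b]$, let
\[
\cY_J=L^1_\FF(J;L^p(\Omega;\R^n))\times L^p_\FF(\Omega;L^2(J;\R^m)).
\]
Define $\Lambda_J:L^p_{\cF_a}\times\cY_J\to L^p_{\cF_b}$ by $\Lambda_J(x_a,v,u_1)=x(b)$, where $x(a)=x_a$ and $u=R_0v+u_1$. This operator is bounded by Lemma \ref{apriori}. We claim that it is onto.

Write $\xi\in L^p_{\cF_b}$ as $x_a+\int_a^b\zeta\,dw$, with $x_a=\E(\xi\mid\cF_a)$. Take $u_1=R\zeta$, and take $v$ from Lemma \ref{rep} i) with $\int_a^bv\,dt=\xi-x_a$. The norm of $(x_a,v,u_1)$ is at most $M\|\xi\|_p$. By \eqref{RR},
\[
x(b)-\xi=\int_a^b(Ax+Bu_1)dt+\int_a^bCx\,dw,\qquad\text{so}\qquad\|x(b)-\xi\|_p\le M\sqrt{b-a}\,\|\xi\|_p.
\]
Both constants are independent of $J$. If $J$ is short, the error is at most $\|\xi\|_p/2$. Correcting the successive errors in the same way and summing, we reach $\xi$. A general $J$ is split into short intervals, which are treated from right to left. The claim follows.

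Put $\Lambda=\Lambda_{[0,T]}$. Since $L^p_{\cF_0}=\R^n$, the range $\mathcal R$ of $\Lambda(0,\cdot,\cdot)$ has codimension at most $n$. A bounded operator between Banach spaces whose range has finite codimension has closed range. So $\mathcal R$ is closed.

\step3 Let $\eta\in L^{p'}_{\cF_T}$ annihilate $\mathcal R$. By the $L^r$ theory of Lipschitz backward equations, valid for every $r>1$ \cite{BDHPS}, the equation
\[
dy=-(A^\top y+C^\top Y)dt+Y\,dw,\qquad y(T)=\eta,
\]
has an adapted solution with $y^*,[Y]\in L^{p'}$. For bounded $u$, It\^o's formula gives
\begin{equation}\label{dual}
\E\langle x(T),\eta\rangle=\langle x_0,y(0)\rangle+\E\int_0^T\langle u,B^\top y+D^\top Y\rangle dt.
\end{equation}
Hence $B^\top y+D^\top Y=0$ a.e. Multiplying by $R_0^\top$, we find that the continuous process $(BR_0)^\top y$ vanishes. So does its diffusion coefficient $(BR_0)^\top Y$. Now \eqref{RR} gives
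\[
Y=R^\top D^\top Y=-R^\top B^\top y=-\Theta^\top y.
\]
Consequently $dy=-F^\top y\,dt-\Theta^\top y\,dw$, that is, $y=\Phi^\top y(0)$. Also $G^\top y=B^\top y+D^\top Y=0$. Lemma \ref{flow} ii) then shows that $y(0)\perp K$. If \eqref{pair} holds, \eqref{dual} with $u=0$ yields
\[
\E\langle\xi-\Lambda(x_0,0,0),\eta\rangle=\big\langle\E(\Phi(T)\xi)-x_0,\ y(0)\big\rangle=0.
\]
Since $\mathcal R$ is closed, $\xi-\Lambda(x_0,0,0)\in\mathcal R$. The corresponding control $R_0v+u_1$ lies in $\cU^p$.
\end{proof}

\begin{remark}
When $D$ is onto, the role of \eqref{pair} is known \cite{BSX,S}. The passage from a vanishing observation to an invariant subspace is the one used for approximate controllability in \cite{BQT,G}. What allows a general $D$ is Step 2. For example, the system
\[
dx_1=u_1dt,\qquad dx_2=x_1dt+u_2dw
\]
is exactly controllable by $\cU^p$, although neither $B$ nor $D$ is onto.
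\end{remark}

\begin{remark}
One may also add to the formulation of \cite{LYZ} the requirement $\E x^*<\infty$. For $1<p\le2$, the criterion is then that of Theorem \ref{th2}. Indeed, the control just constructed lies in $\cB^p$ by Minkowski's inequality. Conversely, if $u\in\cB^p\cap\cX^1$, then $e^{-tA}x(t)-\int_0^te^{-sA}Bu\,ds$ is a martingale. When $x(T)\in L^p$, Doob's inequality gives $u\in\cX^p$.
\end{remark}

\section{Exact controllability with first moments}

Under \eqref{R}, let $K_1$ be the smallest invariant subspace of $\R^n$ that contains $\im G+\im\pi(\Theta)$. For an invariant subspace $W$, the operator induced by $\Theta$ on $\R^n/W$ is neutral exactly when $\pi$ annihilates it. Thus
\begin{equation}\label{K1}
\text{for invariant }W\supset K,\qquad\Theta\text{ is neutral on }\R^n/W\iff W\supset K_1.
\end{equation}

\begin{theorem}\label{th3}
Exact controllability of \eqref{sys} by $\cU^1$, and likewise by $\cX^1$, holds if and only if \eqref{R} holds and $K_1=\R^n$.
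\end{theorem}

\begin{proof}
Step 1 proves necessity. Steps 2--5 concern the reduced equation
\begin{equation}\label{red}
dx=(Fx+\Theta z)dt+z\,dw
\end{equation}
for arbitrary operators $F,\Theta$ on a Euclidean space $V$, with $z$ free. Step 6 returns to \eqref{sys}.

\step1 Suppose that \eqref{sys} is exactly controllable by $\cX^1$. Theorem \ref{th1} gives \eqref{R}. On $\R^n/K_1$, the flow $\bar\Phi$ is bounded, by \eqref{K1} and Lemma \ref{flow} iii). For $u\in\cX^1$, the local martingale $\bar\Phi\bar x$ is therefore a martingale. So $x(T)=0$ forces $x_0\in K_1$, and $K_1=\R^n$.

\step2 A \emph{null trajectory} on $[0,\tau]$ is a solution of \eqref{red} with $x(\tau)=0$ and $x^*\in\cL$. By Lemma \ref{apriori} ii), it also satisfies $[z]\in\cL$. The initial values of null trajectories form a subspace $N_\tau\subset V$. Extension by zero shows that $N_\tau$ increases with $\tau$. Hence $N_\tau$ equals a fixed subspace $N$ for all $\tau\le\tau_0$, with some $\tau_0\in(0,T]$.

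If $s+\tau\le T$ and $x$ solves \eqref{red} on $[0,s]$, then
\begin{equation}\label{cat}
x^*\in\cL\ \text{ and }\ x(s)\in N_\tau\text{ a.s.}\quad\Longrightarrow\quad x(0)\in N_{s+\tau}.
\end{equation}
To see this, take null trajectories for a basis of $N_\tau$, shift them to $[s,s+\tau]$, and combine them with the coordinates of $x(s)$. The supremum remains in $\cL$ by Lemma \ref{orl} iii).

We claim that $N$ is invariant. Let $v\in N$ and $0<s\le\tau_0/2$, and let $\varphi$ be a bounded $\cF_s$-measurable scalar. Formula \eqref{formula} gives a solution of \eqref{red} from $\E(\varphi\Phi(s)v)$ at time $0$ to $\varphi v$ at time $s$, whose supremum has all moments. By \eqref{cat}, $\E(\varphi\Phi(s)v)\in N$. As $\varphi$ is arbitrary, $\Phi(s)v\in N$ a.s. Lemma \ref{flow} ii), applied to each $\eta\perp N$, gives $Fv,\Theta v\in N$.

\step3 In this step and the next, assume that $V\ne\{0\}$ has no invariant subspace other than $\{0\}$ and $V$, and that $\Theta$ is not neutral. Put
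\[
\nu=(\dim V)^2,\qquad\mu_r(\delta)=\max_{0\le t\le\delta}\|\Phi(t)\|_r\qquad(r\ge2).
\]
The function $\mu_r(\delta)$ is at least $1$, is nondecreasing in both variables, and is continuous in $r$. By independence, $\mu_r(2\delta)\le\mu_r(\delta)^2$. We show that there are $\delta_0\le\min\{1,T/2\}$, $c$ and $M$ such that, for all $0<\delta\le\delta_0$, $r\ge2$ and $\eta\in V$,
\begin{align}
\|\Phi(2\delta)^\top\eta\|_r&\ge c\,\delta^\nu\mu_r(\delta)|\eta|,\label{low}\\
r&\le M\delta^{-1}\mu_r(\delta)^3.\label{rbound}
\end{align}

For unit vectors $\eta,v$, consider
\[
g(t)=\E\langle\eta,\Phi(t)v\rangle^2=\langle\eta\otimes\eta,\ e^{tH}(v\otimes v)\rangle,\qquad H=\Theta\otimes\Theta-F\otimes I-I\otimes F.
\]
By Lemma \ref{flow} ii) and our assumption on $V$, $g$ is not identically zero. By the Cayley--Hamilton theorem, one of $g(0),\dots,g^{(\nu-1)}(0)$ is nonzero. Compactness gives $\max_{k<\nu}|g^{(k)}(0)|\ge c$, uniformly in $\eta$ and $v$. Taylor's formula and the equivalence of norms on polynomials of degree less than $\nu$ now yield
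\[
\frac1\delta\int_0^\delta g(t)dt\ge c\delta^{\nu-1}-M\delta^\nu\ge\frac c2\,\delta^{2\nu}\qquad(\delta\le\delta_0),
\]
if $\delta_0$ is small. For every operator $Q$ there is a unit vector $v$ with $|Q^\top y|\ge|Q||\langle y,v\rangle|$ for all $y$. By Jensen's inequality,
\[
\frac1\delta\int_0^\delta\E|Q^\top\Phi(t)^\top\eta|^rdt\ge(c\delta^\nu)^r|Q|^r,
\]
with $c$ independent of $r$. Choose $s\le\delta$ with $\|\Phi(s)\|_r=\mu_r(\delta)$, and integrate in $Q$ against the law of $\Phi(s)$. By independence,
\[
\frac1\delta\int_0^\delta\|\Phi(t+s)^\top\eta\|_r^r\,dt\ge\big(c\delta^\nu\mu_r(\delta)\big)^r.
\]
For $t\le2\delta$ we have $\E(\Phi(2\delta)^\top\eta\mid\cF_t)=e^{-(2\delta-t)F^\top}\Phi(t)^\top\eta$. Hence $\|\Phi(t)^\top\eta\|_r\le e^{2|F|}\|\Phi(2\delta)^\top\eta\|_r$, and \eqref{low} follows.

For \eqref{rbound}, write $\mu=\mu_r(\delta)$, $t_0=\delta/\mu$ and $\beta=\pm(r/t_0)^{1/2}$. Let $\mathcal E(t)=\exp(\beta w(t)-\beta^2t/2)$. For $t\le t_0$,
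\[
\E\big(\mathcal E(t)\Phi(t)\big)=e^{-t(F+\beta\Theta)},\qquad\|\mathcal E(t)\|_{r'}=\exp\frac{\beta^2t}{2(r-1)}\le e.
\]
Thus $|e^{-t(F+\beta\Theta)}|\le e\mu$ on $[0,t_0]$. Duhamel's formula and Gronwall's inequality give
\[
|e^{-t_0\beta\Theta}|\le e\mu\exp(e\mu|F|t_0)\le M\mu.
\]
This holds for both signs of $\beta$, and $t_0|\beta|=(r\delta/\mu)^{1/2}$. By \eqref{grow}, $(r\delta/\mu)^{1/2}\le M\mu$, which is \eqref{rbound}.

\step4 We show that $N=V$ under the assumptions of Step 3.

Fix $\delta\le\delta_0$ and $r\ge2$, and let $\mu=\mu_r(\delta)$. For a unit vector $v$, the rule $\Phi(2\delta)^\top\eta\mapsto\langle\eta,v\rangle$ defines a linear functional on a subspace of $L^r_{\cF_{2\delta}}$. By \eqref{low}, its norm is at most $(c\delta^\nu\mu)^{-1}$. Extend it by the Hahn--Banach theorem and represent it by an element of $L^{r'}_{\cF_{2\delta}}$. Doing so for an orthonormal basis, we obtain a random matrix $\Xi$ with
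\begin{equation}\label{Xi}
\E\big(\Phi(2\delta)\Xi\big)=I,\qquad\|\Xi\|_{r'}\le M_1\delta^{-\nu}\mu^{-1},
\end{equation}
where $M_1$ is independent of $r$ and $\delta$. The columns of
\[
X(t)=\Phi(t)^{-1}\E\big(\Phi(2\delta)\Xi\mid\cF_t\big)
\]
solve \eqref{red}, with $X(0)=I$ and $X(2\delta)=\Xi$. The conditional H\"older inequality gives $|X(t)|\le\mu^2\,\E(|\Xi|^{r'}\mid\cF_t)^{1/r'}$. By Doob's weak inequality, $\PP(X^*>s)\le(\mu^2\|\Xi\|_{r'}/s)^{r'}$. For $\rho=(2r)'$ we have $r'/(r'-\rho)=2r-1$. Integrating the tail bound therefore yields
\begin{equation}\label{Xstar}
\|X^*\|_\rho\le2r\mu^2\|\Xi\|_{r'}.
\end{equation}

Now fix $\tau\le\delta_0$. Split $[0,\tau)$ into consecutive intervals $J_j$ of length $2\delta_j$, where $\delta_j=2^{-j-1}\tau$ and $j\ge1$. Choose $\lambda>\mu_2(\delta_0)$ so large that $M_1\delta_j^{-\nu}\lambda^{-j}\le2^{-j}$ for all $j\ge1$. By \eqref{rbound}, $\mu_r(\delta_j)\to\infty$ as $r\to\infty$. Hence there is $r_j\ge2$ with
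\[
\mu_{r_j}(\delta_j)=\lambda^j.
\]
The monotonicity of $\mu$ shows that $r_j$ increases with $j$. By \eqref{rbound}, $r_j\le M\tau^{-1}(2\lambda^3)^j$.

Let $X_j,\Xi_j$ be the objects constructed above for $(\delta_j,r_j)$, shifted to $J_j$. They are independent for different $j$. Given $v\in V$, set
\[
x(t)=X_j(t)\,\Xi_{j-1}\cdots\Xi_1v,\qquad t\in J_j.
\]
This is a continuous solution of \eqref{red} on $[0,\tau)$ starting at $v$. Put $\rho_j=(2r_j)'$, and note that $\rho_j\le r_i'$ for $i\le j$. Independence, \eqref{Xi} and \eqref{Xstar} give
\[
\|x^*_{J_j}\|_{\rho_j}\le2r_j\lambda^{2j}|v|\prod_{i=1}^j\|\Xi_i\|_{r_i'}\le2r_j\lambda^{2j}\,2^{-j(j+1)/2}|v|.
\]
Since $r_j$ grows at most exponentially, Lemma \ref{orl} i) implies
\[
\sum_{j\ge1}\|x^*_{J_j}\|_{(k)}\le4k^k|v|\sum_{j\ge1}(2r_j)^{k+1}\lambda^{2j}\,2^{-j(j+1)/2}<\infty\qquad\text{for every }k.
\]
Hence $x^*\in\cL$, and $x(t)\to0$ a.s.\ as $t\uparrow\tau$. By Lemma \ref{apriori} ii), $[z]<\infty$ a.s., so \eqref{red} holds on $[0,\tau]$ with $x(\tau)=0$. Thus $N_\tau=V$.

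\step5 We drop the assumptions of Step 3 and suppose instead that
\begin{equation}\label{hyp}
\text{there is no invariant subspace }W\ne V\text{ for which }\Theta\text{ is neutral on }V/W.
\end{equation}
We prove that $N=V$ by induction on $\dim V$, the case $V=\{0\}$ being trivial.

Let $V_1$ be a minimal nonzero invariant subspace. In the decomposition $V=V_1\oplus V_1^\perp$, both operators are block upper triangular. The second components $(x_2,z_2)$ satisfy \eqref{red} on $V/V_1$. The first components satisfy
\begin{equation}\label{first}
dx_1=(F_{11}x_1+\Theta_{11}z_1+f)dt+z_1dw,\qquad f=F_{12}x_2+\Theta_{12}z_2.
\end{equation}
The quotient $V/V_1$ inherits \eqref{hyp}. So it has a null trajectory $(x_2,z_2)$ on any $[0,\tau]$ from any initial value. For this trajectory, $\int_0^\tau|f|dt\in\cL$.

Suppose that $\Theta_{11}$ is not neutral. Step 4 gives $V_1\subset N$. Take $\tau\le\tau_0/2$ and solve \eqref{first} forward, with $z_1=0$ and any $x_1(0)$. Then $x^*\in\cL$ and $x(\tau)\in V_1$. By \eqref{cat}, $x(0)\in N$. As $x(0)$ is arbitrary, $N=V$.

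Suppose that $\Theta_{11}$ is neutral. Solve \eqref{first} backward with $x_1(\tau)=0$, using \eqref{formula} on $V_1$. By Lemma \ref{flow} iii),
\[
x_1^*\le M\sup_t\E\Big(\int_0^\tau|f|ds\ \Big|\ \cF_t\Big),
\]
which belongs to $\cL$ by Lemma \ref{orl} ii). So $(x_1,x_2)$ is a null trajectory. As $x_2(0)$ is arbitrary, $N+V_1=V$. By Step 2, $N$ is invariant, and $V/N$ is then a quotient of $V_1$. Hence $\Theta$ is neutral on $V/N$, and \eqref{hyp} forces $N=V$.

\step6 Assume \eqref{R} and $K_1=\R^n$. By \eqref{K1}, $V=\R^n/K$ satisfies \eqref{hyp}. Given $x_0$, Step 5 provides a null trajectory in $V$ on $[0,T/2]$ that starts at the class of $x_0$. Let $\zeta$ be the $K^\perp$-valued representative of its diffusion coefficient. Then $\E[\zeta]<\infty$.

On $[0,T/2]$, apply to \eqref{sys} the feedback $u=R(\zeta-Cx)$. Lemma \ref{apriori} i), applied to the closed loop equation, shows that $x^*$ and $[u]$ are integrable there. By \eqref{RR},
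\[
Cx+Du-\zeta=BR_0(Cx-\zeta)=GR_0(Cx-\zeta)\in K.
\]
In view of \eqref{back}, the class of $x$ in $V$ is the chosen null trajectory. Therefore $x(T/2)\in K$.

By Theorem \ref{th2} with horizon $T/2$, each vector of a basis of $K$ is steered to $0$ by a control in $\cU^p$. Shift these controls to $[T/2,T]$ and combine them with the coordinates of $x(T/2)$. These coordinates are integrable and independent of the shifted controls. We have thus steered $x_0$ to $0$ by a control in $\cU^1$.

Finally, let $\xi\in L^p_{\cF_T}$ and $\hat x_0=\E(\Phi(T)\xi)$. By Theorem \ref{th2}, a control in $\cU^p$ steers $\hat x_0$ to $\xi$. Adding a control in $\cU^1$ that steers $x_0-\hat x_0$ to $0$, we steer $x_0$ to $\xi$.
\end{proof}

\begin{remark}
The three criteria differ already for the scalar system $dx=bu\,dt+u\,dw$, where $\Theta=b$ and $G=0$. It is exactly controllable by $\cB^p$ for every $b$, by $\cU^1$ exactly when $b\ne0$, and by $\cU^q$ with $q>1$ for no $b$. For $b\ne0$, the null trajectories are nonzero solutions of a linear backward equation with zero terminal value. A related failure, that of existence for terminal values in $L\log^kL$, was found by Hu and Tang \cite{HT}.
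\end{remark}

\begin{remark}
Jordan blocks matter in Theorem \ref{th3}. Consider
\[
dx_1=u_2dt+u_1dw,\qquad dx_2=\alpha x_1dt+u_2dw.
\]
Here $G=0$, $\Theta$ is nilpotent, and $\im\pi(\Theta)=\R\times\{0\}$. The system is exactly controllable by $\cU^1$ if and only if $\alpha\ne0$. If the term $u_2dt$ is deleted, $\Theta$ keeps its eigenvalues, but this property is lost for every $\alpha$.
\end{remark}

\section{Exact controllability with several Brownian motions}

Let $\FF$ now be generated by a $d$-dimensional Brownian motion $(w_1,\dots,w_d)$, and consider
\begin{equation}\label{sysd}
dx=(Ax+Bu)dt+\sum_{k=1}^d(C_kx+D_ku)dw_k.
\end{equation}
Define controls and $\cU^q$ as before, with $Du=(D_1u,\dots,D_du)$. Put $S=B\ker D$. The counterpart of \eqref{R} is
\begin{equation}\label{Rd}
\im D+S^d=(\R^n)^d.
\end{equation}
When it holds, choose $R_1,\dots,R_d\in\R^{m\times n}$ with $\im(D_kR_l-\delta_{kl}I)\subset S$ for all $k,l$. Set
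\[
\Theta_k=BR_k,\qquad F=A-\sum_k\Theta_kC_k,\qquad G=B-\sum_k\Theta_kD_k.
\]
Let $K$ be the smallest subspace that contains $\im G$ and is preserved by $F,\Theta_1,\dots,\Theta_d$.

\begin{theorem}
Let $1<q\le p$. System \eqref{sysd} is exactly controllable by $\cU^q$ if and only if \eqref{Rd} holds and $K=\R^n$.
\end{theorem}

\begin{proof}
Suppose that \eqref{Rd} fails. There are $\eta_1,\dots,\eta_d\in S^\perp$, not all zero, with $\sum_kD_k^\top\eta_k=0$. Each $\eta_k^\top B$ vanishes on $\ker D$, so $|\eta_k^\top Bu|\le M|Du|$. On $[T-\delta,T]$, put $y(t)=\sum_k\eta_k(w_k(t)-w_k(T-\delta))$. Then $\|y^*\|_{q'}\le M\sqrt\delta$. For fixed $u\in\cU^q$, It\^o's formula and H\"older's inequality give
\[
\E\langle y(T),x(T)\rangle=\E\int_{T-\delta}^T\Big(\langle y,Ax+Bu\rangle+\sum_k\langle\eta_k,C_kx\rangle\Big)dt=O(\delta).
\]
For $\xi=\sum_k\eta_k\int_0^T(T-s)^{-1/4}dw_k(s)$, however, $\E\langle y(T),\xi\rangle=\frac43\delta^{3/4}\sum_k|\eta_k|^2$. Letting $\delta\to0$, we see that $\xi$ cannot be reached.

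Now assume \eqref{Rd}, and define $\Phi$ by $d\Phi=-\Phi Fdt-\sum_k\Phi\Theta_kdw_k$, $\Phi(0)=I$. Lemmas \ref{apriori} i), \ref{rep} i) and \ref{flow} i), ii) hold with the same proofs. So does the martingale argument in Step 1 of Theorem \ref{th2}, which shows that $K=\R^n$ is necessary.

In Step 2 of that proof, choose $R_0$ with $DR_0=0$ and $BR_0=I$ on $S$. For $\xi=x_a+\sum_k\int_a^b\zeta_kdw_k$, take $u_1=\sum_lR_l\zeta_l$, and take $v$ with
\[
\int_a^bv\,dt=\sum_k\int_a^b(\zeta_k-D_ku_1)dw_k\in S.
\]
The error $x(b)-\xi$ is $\int_a^b(Ax+Bu_1)dt+\sum_k\int_a^bC_kx\,dw_k$, and it obeys the same bound. Thus $\mathcal R$ is closed.

In Step 3, an annihilator of $\mathcal R$ gives $B^\top y+\sum_kD_k^\top Y_k=0$. Hence $y\perp S$, and then $Y_k\perp S$ for every $k$. Multiplication by $R_l^\top$ yields $Y_l=-\Theta_l^\top y$. It follows that $y=\Phi^\top y(0)$ and $G^\top y=0$, so $y(0)\perp K$. If $K=\R^n$, the annihilator is zero, and $\mathcal R=L^p_{\cF_T}$.
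\end{proof}

\end{document}
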